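\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{tmnl}{Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\Rp}{\mathbb R\pi_*}
\newcommand{\be}{\mathbf e}

\begin{document}
\pagestyle{plain}
\title{Which compactified Jacobians compute the Double Ramification Cycle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmes, Kass and Pagani showed that the Abel--Jacobi pullback of the Brill--Noether class of a compactified universal Jacobian is the double ramification cycle, provided that the stability parameter is close to zero. We replace this hypothesis by a necessary and sufficient condition, valid for every genus, every ramification vector and every fine compactified universal Jacobian. We do the same for the logarithmic double ramification cycle.
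\end{abstract}

\maketitle

\section{Introduction}

Fix integers $g,n\geq 1$ and a vector of integers $(k;\underline a)=(k;a_1,\dots,a_n)$ with $\sum a_i=k(2g-2)$. The line bundle $\omega_C^{-k}(\sum a_ip_i)$ defines a section $\sigma$ of the universal Jacobian over $\mathcal M_{g,n}$, and the \emph{double ramification cycle} is the pullback of the zero section along $\sigma$. We write $[DR^\lozenge]$ for its extension to $\Mb_{g,n}$ due to Holmes \cite{holmes}. For $k=0$ this is the class of Li and Graber--Vakil, and for all $k$ it is given by Pixton's formula \cite{jppz,bhpss}.

Each fine compactified universal Jacobian of degree zero gives another extension, namely the pullback of its Brill--Noether class along the rational map $\sigma$. Holmes, Kass and Pagani \cite[Theorem~5]{hkp} proved that the two extensions agree for the Jacobians $\Jb_{g,n}(\phi)$ of \cite{kp2} when $\phi$ is a nondegenerate small perturbation of $\underline 0$. Here we determine exactly when they agree.

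Consider a stable curve with two smooth components $Y$ and $Y^c$ that meet in $t$ nodes. If $Y$ has genus $h$ and carries the markings in $S$, we say that it has \emph{type} $(h,t,S)$. A fine compactified universal Jacobian contains line bundles of $t$ consecutive degrees on $Y$. It is determined by the largest of these degrees, $\nu(h,t,S)$, and we write $[DR(\nu)]$ for the corresponding extension. For $\Jb_{g,n}(\phi)$ one has $\nu=\lfloor\phi_Y+t/2\rfloor$, but not every $\nu$ has this form \cite{fava}.

Call a type \emph{deficient} if $\nu(h,t,S)<0$. The hypothesis of \cite{hkp} is that $\nu$ comes from some $\phi$ and has no deficient type. We write $a_S=\sum_{i\in S}a_i$, and $\be_i$ for the standard basis vectors of $\mathbb Z^n$.

\begin{df}\label{adm}
The function $\nu$ is \emph{admissible} for $(k;\underline a)$ if the following hold.
\begin{enumerate}
\item Every deficient type with $t=1$ has $h=0$ and $\nu=-1$.
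\item If $g=2$, then for each $S\neq\emptyset$ the integer $m=\nu(0,2,S)$ satisfies
\[(m^3-m)(4a_S-3m+2)=0.\]
\item If $g\geq3$, then every deficient type $(h,2,S)$ has $\nu=-1$ and satisfies one of the following:
\begin{enumerate}
\item $h=0$;
\item $h=1$ and $a_S=2k-1$;
\item $h\geq2$, $\underline a=\be_i-\be_j$ with $i\notin S$ and $j\in S$, and $\nu(h,2,S')\leq0$ whenever $j\in S'\subseteq S$.
\end{enumerate}
\end{enumerate}
\end{df}

Our main result is the following.

\begin{tmnl}[Theorem~\ref{main}]
We have $[DR(\nu)]=[DR^\lozenge]$ if and only if $\nu$ is admissible for $(k;\underline a)$. If $\nu$ is not admissible, the two classes are not even numerically equivalent.
\end{tmnl}

This is therefore also the exact range in which $[DR(\phi)]$ is given by Pixton's formula. The range depends on the vector. For $g\geq2$ it is always larger than the one in \cite{hkp}, and in genus $2$ it reaches arbitrarily far from $\underline0$ as the vector varies. The vectors $\be_i-\be_j$ of case (c) also play a special role in \cite[Proposition~14]{hkp}.

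The proof occupies Section~\ref{mainresult}. For necessity we evaluate both classes on families of curves of genus one with elliptic tails attached. For sufficiency we translate $\sigma$ by a variable line bundle of multidegree zero and count dimensions, in the spirit of Kleiman's transversality theorem \cite{kleiman}. In case (c) an excess intersection can survive this translation, and we show that its contribution vanishes.

In Section~\ref{consequences} we describe the Jacobians that work for all vectors at once. We also determine when the equality holds before pushing forward to $\Mb_{g,n}$, that is, for the logarithmic double ramification cycle (Theorem~\ref{log}).

The use of small stability parameters goes back to Dudin \cite{dudin} and to \cite{hkp}. Still under a smallness hypothesis, the comparison was lifted to logarithmic Chow rings in \cite{hmpps,molcho,ch}; see \cite{ktheory} for $K$-theory. For other $\phi$, the class $[DR(\phi)]$ was computed in \cite{prvz} when $\sigma$ is a morphism, and it is always tautological \cite{molcho}.

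The closest earlier work is that of Abreu and Pagani \cite{ap}. They give a graph formula for the change of the Brill--Noether class across a wall. They also study when this class is that of the closure of the Brill--Noether locus, a question that does not involve the vector and should be compared with Corollary~\ref{allvectors}. We do not use their formula, but our Equation~\eqref{modification} is modelled on its simplest case. For $g=1$ and $\nu$ coming from some $\phi$, our theorem follows from the wall-crossing formula for the theta divisor in \cite{kp1}.

The ground field is $\mathbb C$, and Chow groups have rational coefficients.

\section{Background}

\subsection{Review of fine compactified universal Jacobians}

We identify a subcurve $Y$ of a stable curve $C$ with its set of components, and use set operations in this sense. Let $\partial Y$ be the set of edges of the dual graph from $Y$ to $Y^c$, oriented away from $Y$, and let $t_Y=\#\partial Y$. We call $Y$ \emph{biconnected} if $Y$ and $Y^c$ are nonempty and connected. It then has a type $(h_Y,t_Y,S_Y)$, where $h_Y$ is its arithmetic genus. A curve is \emph{treelike} if all its biconnected subcurves have $t=1$. The other curves have codimension at least $2$ in $\Mb_{g,n}$.

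For a rank $1$ torsion-free sheaf $F$ of degree $0$, let $F_Y$ be $F|_Y$ modulo torsion, and let $F^Y=\ker(F\to F_{Y^c})$. Then $\deg F^Y+\deg F_{Y^c}=-t_Y$.

\begin{df}
A \emph{stability function} is an integer-valued function $\nu$ on types such that $\nu(Y)+\nu(Y^c)=t_Y-1$, and such that
\begin{equation}\label{triangle}
\nu(Y\cup Y')-\nu(Y)-\nu(Y')+u\in\{0,1\}
\end{equation}
whenever $Y$, $Y'$ and $Y\cup Y'$ are biconnected, and $Y$ and $Y'$ have no common component and meet in $u$ nodes. The sheaf $F$ is \emph{$\nu$-stable} if
\begin{equation}\label{stab}
\deg F_Y+t_Y\geq\nu(Y)+1\qquad\text{for all biconnected }Y.
\end{equation}
\end{df}

The $\nu$-stable sheaves are simple, hence locally free at separating nodes. They form a smooth Deligne--Mumford stack $\Jb_{g,n}(\nu)$ whose forgetful morphism $\overline p$ to $\Mb_{g,n}$ is representable, proper and flat. Every fine compactified universal Jacobian of degree $0$ arises in this way. See \cite{fava} and \cite[Theorem~A]{fpv}; the latter is written in terms of the function $\nu+2-h-t$.

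The subcurves of type $(h,1,S)$ sweep out a divisor $\mathcal C_{h,S}$ in the universal curve. It has degree $-1$ on this type, $1$ on the complementary type, and $0$ on all other types. Let $L$ be the twist of $\omega^{-k}(\sum a_ip_i)$ by these divisors that has degree $0$ on all types with $t=1$. On a type with $t\geq2$ its degree is $a_S-k(2h-2+t)$.

\subsection{Extensions of the double ramification cycle}\label{extensions}

We write $\pi$ for the projection of any family of curves. Let $\calF$ be a family of rank $1$ torsion-free sheaves of Euler characteristic $1-r$ over a base $B$. Represent $\Rp\calF$ by a complex of vector bundles $\mathcal E_0\to\mathcal E_1$. On the bundle of lines $\mathbb P(\mathcal E_0)$ this defines a section of $\mathcal E_1(1)$, and for $j\geq0$
\begin{equation}\label{porteous}
c_{r+j}(-\Rp\calF)\cap[B]=\mathrm{pr}_*\bigl(c_1(\calO(1))^j\,c_{\mathrm{top}}(\mathcal E_1(1))\cap[\mathbb P(\mathcal E_0)]\bigr).
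\end{equation}
The section localizes this class on the locus $\{b:h^0(\calF_b)>0\}$, compatibly with flat pullback and proper pushforward \cite[Chapter~14]{fulton}. For $j=0$ the class does not change if $\calF$ is twisted by a line bundle from $B$.

Let $F$ be a tautological sheaf over $\Jb_{g,n}(\nu)$, and let $\Sb=\Sb(\nu)$ be the closure of the image of $\sigma$. Following \cite{hkp}, set
\[
w(\nu)=c_g(-\Rp F),\qquad [DR(\nu)]=\overline p_*\bigl(w(\nu)\cap[\Sb]\bigr).
\]
We fix a function $\nu_0$ that comes from a nondegenerate small perturbation of $\underline 0$. By \cite[Corollary~10 and Theorem~5]{hkp}, the class $w(\nu_0)$ is that of the zero section, and $[DR(\nu_0)]=[DR^\lozenge]$. For the zero vector, the second statement is immediate from the first.

\subsection{Types with two nodes}

Let $I$ be the disjoint union of $\{1,\dots,n\}$ and a set of $g-1$ elements that we call \emph{handles}. If $\emptyset\neq T\subsetneq I$ consists of $h$ handles and the markings in $S$, set
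\[
\nu(T)=\nu(h,2,S),\qquad a(T)=a_S-2kh.
\]
Thus $a(T)$ is the degree of $L$ on this type, and $\nu(T)+\nu(T^c)=1$. We let $\nu$ and $a$ vanish on $\emptyset$ and on $I$. For disjoint $T,T'\subseteq I$, Condition~\eqref{triangle} gives
\begin{equation}\label{subadd}
\nu(T)+\nu(T')-1\leq\nu(T\cup T')\leq\nu(T)+\nu(T').
\end{equation}

Suppose that $Y$ has type $(h,t,S)$ with $t\geq2$. Let $Y^-\subseteq I$ consist of $S$ and $h$ handles, and let $Y^+$ consist of $S$ and $h+t-2=g-1-h_{Y^c}$ handles. For suitable choices of the handles, both operations preserve inclusions and $(Y^c)^+=(Y^-)^c$.

\begin{df}
The function $\nu$ is \emph{moderate} if it vanishes on all types with $t=1$, if $\nu(T)\geq-1$ for all $T\subseteq I$, and if $\nu(\tau)\in\{0,1\}$ for each handle $\tau$.
\end{df}

\begin{lm}\label{higher}
Let $\nu$ be moderate. Then $\nu(Y)\geq\nu(Y^\pm)\geq-1$ whenever $t_Y\geq2$. Any two deficient subcurves of a stable curve have a common component.
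\end{lm}
\begin{proof}
For the first claim we may assume $g\geq2$. Let $P$ be the type $(0,3,\emptyset)$. Two subcurves of type $P$ that meet in two nodes form one of type $(1,2,\emptyset)$. Hence $\nu(\tau)-2\nu(P)+2\in\{0,1\}$, so $\nu$ equals $1$ on $P$ and on the complementary type.

Let $t\geq3$. Splitting off a component of type $P$ from $Y$, or from $Y^c$, and applying \eqref{triangle} gives
\[
\nu(h,t,S)\geq\nu(h,t-1,S),\qquad \nu(h,t,S)\geq\nu(h+1,t-1,S).
\]
This degeneration is impossible only if $Y$, respectively $Y^c$, has type $P$. In that case the inequality reads $1\geq0$, by our convention for $\emptyset$ and $I$. The first claim follows by induction on $t$.

If $Y_1$ and $Y_2$ are deficient and have no common component, then $Y_1^-$ and $Y_2^-$ can be chosen disjoint. Their union has $\nu\leq-2$ by \eqref{subadd}, a contradiction.
\end{proof}

The next lemma extends \cite[Lemma~3.1]{dudin} and \cite[Lemma~8]{hkp}.

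\begin{lm}\label{sections}
Let $\nu$ be moderate, and let $s$ be a nonzero section of a $\nu$-stable sheaf $F$, with connected support $X$. Then $s\colon\calO_X\to F^X$ is an isomorphism. Either $X=C$, or $Y=X^c$ is biconnected and deficient with $\deg F_Y=-t_Y$.
\end{lm}
\begin{proof}
The connected components $Y_i$ of $X^c$ are biconnected, and
\[
0\leq\deg F^X=-\sum(\deg F_{Y_i}+t_{Y_i})\leq-\sum(\nu(Y_i)+1)\leq0.
\]
So equality holds throughout. By Lemma~\ref{higher} there is at most one $Y_i$.
\end{proof}

\subsection{Limits of the Abel--Jacobi section}

We recall the standard description of the points of $\Sb$.

\begin{lm}\label{limits}
Let $(C,F)\in\Sb$. There are integers $\ell_e>0$, indexed by the edges of the dual graph, and integers $\alpha_v$, indexed by its vertices, with the following properties. For an edge $e$ from $v$ to $v'$ put $s_e=\lceil(\alpha_v-\alpha_{v'})/\ell_e\rceil$, and let $q_e$ be the corresponding node. Then $F$ is locally free at $q_e$ if and only if $\ell_e$ divides $\alpha_v-\alpha_{v'}$. Moreover $F_{C_v}\cong L|_{C_v}(-\sum_{e\in\partial C_v}s_eq_e)$, and for every subcurve $Z$
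\begin{equation}\label{delta}
\delta(Z):=\deg F_Z-\deg_ZL+t_Z=\sum_{e\in\partial Z}(1-s_e).
\end{equation}
The $s_e$ are bounded independently of $(C,F)$. The fiber of $\Sb$ over $C$ has dimension at most the first Betti number of the dual graph.
\end{lm}
\begin{proof}
Write $(C,F)$ as the limit of $\sigma$ along a one-parameter smoothing with parameter $u$. Its total space is normal, with local equations $xy=u^{\ell_e}$. The family of sheaves is reflexive and agrees generically with $L$, so it is $L(\sum\alpha_vC_v)$ for some Weil divisor $\sum\alpha_vC_v$.

If $x$ is the coordinate on $C_v$ at $q_e$, then $u^{-\alpha_v}x^i$ is a local section if and only if $i\geq s_e$. This gives the formula for $F_{C_v}$, and the divisor is Cartier at $q_e$ exactly when $\ell_e$ divides $\alpha_v-\alpha_{v'}$. If $\bar e$ is the opposite edge, then $s_e+s_{\bar e}$ is $0$ when $F$ is locally free at $q_e$ and $1$ otherwise. Equation~\eqref{delta} follows.

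If $s_e>0$, let $Z$ be the subcurve where $\alpha\geq\alpha_v$. All edges of $\partial Z$ have $s>0$, so $s_e\leq\deg_ZL-\deg F_Z$, which is bounded. Hence the restrictions of $F$ to the components of a given $C$ take finitely many values, and only the gluing parameters can vary.
\end{proof}

\section{Main Result}\label{mainresult}

\begin{tm}\label{main}
For a stability function $\nu$ and a vector $(k;\underline a)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $[DR(\nu)]=[DR^\lozenge]$;
\item[(ii)] $[DR(\nu)]$ and $[DR^\lozenge]$ are numerically equivalent;
\item[(iii)] $\nu$ is admissible for $(k;\underline a)$.
\end{enumerate}
\end{tm}

We prepare the proof in four steps. The first two give necessity and settle genus at most $2$. The last two give sufficiency.

\subsection{Separating nodes}

Consider the gluing morphism
\[\xi\colon\Mb_{1,I}\times\Mb_{1,1}^{\,g-1}\to\Mb_{g,n}\]
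that attaches an elliptic tail at the point $q_\tau$ for each handle $\tau$. We call the curve from $\Mb_{1,I}$ the \emph{core}. The restriction of $L$ to the core is the line bundle $L$ associated with the genus $1$ vector $(a(x))_{x\in I}$.

\begin{lm}\label{tails}
If $[DR(\nu)]$ and $[DR^\lozenge]$ are numerically equivalent, then Condition~(1) of Definition~\ref{adm} holds.
\end{lm}
\begin{proof}
Let $\Theta(\nu)$ be the pushforward of $\xi^*[DR(\nu)]$ to $\Mb_{1,I}$. This is a divisor class, so we may compute it on treelike curves. There $\sigma$ is given by the twist of $L$ that has degree $\nu$ on each type with $t=1$. Let $N_\nu$ be the restriction of this twist to the core, normalized to be a pullback from the universal curve over $\Mb_{1,I}$, and let $\eta_\tau=c_1(N_\nu|_{q_\tau})$. Put $d=\nu(1,1,\emptyset)$ if $g\geq2$, put $d=0$ if $g=1$, and let $\beta=1+\binom d2$.

Let $\mathbb E$ be the Hodge bundle on $\Mb_{1,1}$ and $q$ the marking. By Grothendieck--Riemann--Roch, $-\Rp\calO((d-1)q)\otimes\mathbb E^d$ has rank $1-d$ and degree $-\beta/24$. The tail at $q_\tau$ contributes this class, tensored with $N_\nu|_{q_\tau}$, to $-\Rp F$. The total Chern class of this contribution integrates over $\Mb_{1,1}$ to $-\frac{\beta}{24}(1+\eta_\tau)^{-d}$. Therefore
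\begin{equation}\label{theta}
\Theta(\nu)=\Bigl(-\frac\beta{24}\Bigr)^{g-1}\Bigl(c_1(-\Rp N_\nu)-d\sum_\tau\eta_\tau\Bigr).
\end{equation}

For $g\geq2$, restrict to the curve $\Mb_{1,1}\to\Mb_{1,I}$ on which all points lie on a fixed rational tail. The genus $1$ component of the core is then one more unmarked elliptic tail, so $\Theta(\nu)$ has degree $(-\beta/24)^g$. Comparison with $\nu_0$ gives $\beta=1$, that is, $d\in\{0,1\}$.

The last factor in \eqref{theta} now equals $c_1(-\Rp N')-d\sum\psi_\tau$, where $N'=N_\nu(d\sum q_\tau)$. The line bundle $N'$ is a twist of $N_{\nu_0}$ along rational tails. On the tail that carries $T\subseteq I$, with $h$ handles and markings $S$, it has degree $d_T=\nu(h,1,S)$. A twist that lowers this degree from $j$ to $j-1$ adds $j\delta_T$ to $c_1(\Rp)$, where $\delta_T$ is the boundary divisor. Hence
\[
(-24)^{g-1}\bigl(\Theta(\nu)-\Theta(\nu_0)\bigr)=\sum_{\#T\geq2}\binom{d_T+1}2\delta_T-d\sum_\tau\psi_\tau .
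\]
The classes $\lambda_1$ and $\delta_T$ form a basis of $H^2(\Mb_{1,I},\mathbb Q)$, and $\psi_\tau=\lambda_1+\sum_{T\ni\tau}\delta_T$ \cite{ac}. So $d=0$ and every $d_T$ is $0$ or $-1$. Thus $\nu(h,1,S)\in\{0,-1\}$ for all $h<g$. The values on complementary types add up to $0$, and the claim follows.
\end{proof}

\begin{lm}\label{normalize}
Suppose that $\nu$ satisfies Condition~(1). Let $\nu'$ vanish for $t=1$ and agree with $\nu$ for $t\geq2$. Then there is an isomorphism $\Jb_{g,n}(\nu')\cong\Jb_{g,n}(\nu)$ over $\Mb_{g,n}$ that respects $\Sb$ and $w$.
\end{lm}
\begin{proof}
Twist the tautological sheaf of $\Jb_{g,n}(\nu')$ by the divisors $\mathcal C_{0,S}$ with $\nu(0,1,S)=-1$, in order of decreasing $\#S$. At each step, the sheaf $F$ being twisted has multidegree zero on the rational tail $Y$ with markings $S$. So the cokernel of $F\to F(\mathcal C_{0,S})$ has fibers $\calO_Y(-q)$, where $q$ is the attaching node. These have no cohomology, and $\Rp F$ does not change.
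\end{proof}

\emph{Until the proof of Theorem~\ref{main}, we assume that $\nu$ vanishes on all types with $t=1$.}

\subsection{Test families}

Let $r\in\{2,3\}$ with $r\leq g$. Choose a partition $I=T_1\sqcup\dots\sqcup T_r$ into nonempty sets, and choose $r-1$ handles, which we call \emph{frozen}. Restrict $\xi$ to
\[B=\Mb_{1,r}\times\Mb_{1,1}^{\,g-r}\]
as follows. The points of $T_i$ lie on a fixed smooth rational curve attached at the $i$-th marking $q_i$, or at $q_i$ itself if $\#T_i=1$. The tails at the frozen handles are fixed smooth curves. Let $q$, and for $r=3$ also $q'$, be the markings $q_i$ whose sets $T_i$ contain the frozen handles; possibly $q=q'$.

The values of $\nu$ on unions of the $T_i$ define a compactified Jacobian $\Jb$ over $\Mb_{1,r}$. Let $F$ be a tautological sheaf, chosen trivial along $q'$ if $r=3$. Let $\Sb_1\subset\Jb$ be the closure of the Abel--Jacobi section of $(a(T_1),\dots,a(T_r))$. Set
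\[
\gamma=c_r\bigl(-\Rp F(-q)\bigr),\qquad J=\int_{\Sb_1}\gamma.
\]

\begin{lm}\label{test}
The degree of $[DR(\nu)]$ on $B$ is $(-24)^{r-g}J$, and that of $[DR^\lozenge]$ is $0$. If $a(T_1)+a(T_2)$ is held fixed, then $J$ is a polynomial of degree at most $2$ in $b=a(T_1)$. The coefficient of $b^2$ is $\int f^*\psi_1\cdot\overline p_*\gamma$, where $f\colon\Mb_{1,r}\to\Mb_{1,2}$ remembers $q_1$ and $q_2$.
\end{lm}
\begin{proof}
A stratum of $B$ whose curves are not treelike and have $l$ nodal tails has codimension at least $l+2$. The fibers of $\Sb$ over it have dimension at most $l+1$ by Lemma~\ref{limits}. Over treelike curves, $\Sb\to\Mb_{g,n}$ is an isomorphism. So the refined pullback of $[\Sb]$ to $B$ is the class of the strict transform. This is the image of $\Sb_1\times\Mb_{1,1}^{\,g-r}$, where $F$ is extended trivially over the attached curves.

A tail in $T_i$ adds $\mathbb E^\vee\otimes F|_{q_i}$ to $-\Rp F$. Integrating over the moving tails gives the first claim. For $\nu_0$ the sheaves $F(-q)$ have no sections by Lemma~\ref{sections}, so $\gamma=0$ by \eqref{porteous}.

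We have $[\Sb_1]=c_1(-\Rp(F\otimes L^{-1}))$. Indeed, it suffices to check this over treelike curves, where it is a translate of the description of $w(\nu_0)$. Increasing $b$ by $1$ tensors $L$ with the pullback of $\calO(q_1-q_2)$ from the universal curve over $\Mb_{1,2}$. There $\psi_1=\psi_2$, so $-\frac12\pi_*(q_1-q_2)^2=\psi_1$. The remaining claims follow from Grothendieck--Riemann--Roch.
\end{proof}

\begin{lm}\label{two}
Let $r=2$, with the frozen handle in $T_2$, and let $m=\nu(T_1)$. Then
\[J=\tfrac1{48}(m^3-m)(4b-3m+2).\]
\end{lm}
\begin{proof}
On a treelike curve $F(-q)$ has no sections. So the $1$-cycle $\gamma$ lies over the unique point of $\Mb_{1,2}$ that is not treelike. Hence $\overline p_*\gamma=0$, and $J$ is affine in $b$.

For $b\in\{m-1,m\}$ the line bundle $L=\calO(bq_1-bq_2)$ is stable, so $J=\int c_2(-\Rp L(-q_2))$. For $b\geq0$, filtering by orders of zeros and poles gives
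\[
c\bigl(-\Rp L(-q_2)\bigr)=(1-\lambda_1)\prod_{j=1}^b\frac{1+j\psi_1}{1-j\psi_1}.
\]
Since $\int\psi_1^2=\int\lambda_1\psi_1=\frac1{24}$, the integral of $c_2$ is $\frac12\binom{b+2}4$. The same holds for $b<0$, because exchanging the markings replaces $b$ by $-1-b$. The formula in the statement is the affine function that takes these values at $b=m-1$ and $b=m$.
\end{proof}

\begin{lm}\label{three}
Let $r=3$, and let $(\nu(T_1),\nu(T_2),\nu(T_3))$ be $(0,0,2)$, $(1,-1,2)$ or $(1,1,-1)$. Put $T=T_1\cup T_2$ in the first two cases and $T=T_3$ in the third. Suppose that $a(T)=-1$ and that the frozen handles lie in $T$; in the second case suppose that they lie in $T_1$. Then $J=0$ if and only if $b\in\{\nu(T_1)-1,\nu(T_1)\}$.
\end{lm}
\begin{proof}
The stability function of $\Jb$ is moderate, and $T$ is its only deficient type that contains $q$. By Lemma~\ref{sections}, if $F(-q)$ has a nonzero section then the curve has a subcurve $Y$ of type $T$ with $\deg F_Y=-2$. For the two stated values of $b$, the line bundle $L$ is stable on all curves and has degree $-1$ on $T$. So $\Sb_1$ misses the support of $\gamma$, and $J=0$.

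It remains to show that the coefficient of $b^2$ in $J$ is nonzero. The class $\overline p_*\gamma$ is a multiple of $[\Delta]$, where $\Delta\subset\Mb_{1,3}$ is the closed stratum of curves with a subcurve of type $T$. Since $f(\Delta)$ is the closure of the locus of irreducible nodal curves, $f^*\psi_1$ has positive degree on $\Delta$.

Over a general point $X\cup Y$ of $\Delta$, the sheaves with $h^0(F(-q))>0$ are the nonsplit extensions of $\calO_Y(-2)$ by $\calO_X$. They have $h^0(F(-q))=1$ and form a $\mathbb P^1$. So the section in \eqref{porteous} vanishes in the expected dimension there. Our normalization at $q'\in Y$ makes $F_Y$ constant along this $\mathbb P^1$, so the line $H^0(F^X)$ of the universal extension has degree $1$. Thus the class $c_1(\calO(1))$ in \eqref{porteous} has degree $-1$ on it, and $\overline p_*\gamma$ is a negative multiple of $[\Delta]$.
\end{proof}

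\begin{lm}\label{necessary}
If $g\geq3$ and all the numbers $J$ vanish, then $\nu$ is admissible.
\end{lm}
\begin{proof}
By Lemma~\ref{two}, every nonempty $T$ that misses a handle satisfies
\begin{equation}\label{onesided}
\nu(T)\in\{-1,0,1\}\quad\text{or}\quad4a(T)=3\nu(T)-2.
\end{equation}
If both $T$ and $T^c$ contain a handle, we apply this to both and obtain
\begin{equation}\label{twosided}
\nu(T)\in\{0,1\}\quad\text{or}\quad(\nu(T),a(T))\in\{(-1,-1),(2,1)\}.
\end{equation}
For a handle $\tau$ the number $a(\tau)$ is even, so $\nu(\tau)\in\{0,1\}$.

If $T$ contains no handle, then \eqref{twosided} applies to $T\cup\tau$, and \eqref{subadd} gives $-2\leq\nu(T)\leq3$. The value $-2$ would force $a(T)=-2$ and $a(T\cup\tau)=-1$, which is impossible by parity. By \eqref{onesided}, a value greater than $1$ forces $(\nu(T),a(T))=(2,1)$. Passing to complements as well, we conclude that
\begin{equation}\label{summary}
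\text{a deficient $T$ has $\nu(T)=-1$, and $a(T)=-1$ if it contains a handle.}
\end{equation}

Now let $T$ be deficient with at least two handles, and freeze two of them. We must verify (c).

First write $T=T_1\sqcup T_2$, where both parts contain a handle. If $a(T_1)\notin\{-1,0\}$, then neither part is deficient by \eqref{summary}. So $\nu(T_1)=\nu(T_2)=0$ by \eqref{subadd}, and the first case of Lemma~\ref{three} gives $J\neq0$. Hence $a(T_1)\in\{-1,0\}$. Taking $T_1$ to be a handle shows that $k=0$. Taking it to be a handle and a marking shows that one marking $j\in T$ has $a_j=-1$ and the others have weight $0$.

Next write $T^c=T_1\sqcup T_2$ with nonempty parts. If $a(T_1)\notin\{0,1\}$, then neither $T_1^c$ nor $T_2^c$ is deficient. Since $\nu(T^c)=2$, we get $\nu(T_1)=\nu(T_2)=1$, and the third case of Lemma~\ref{three} gives $J\neq0$. As $a(T^c)=1$, it follows that $\underline a=\be_i-\be_j$ for some $i\notin T$.

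Finally, let $T_1\subseteq T$ contain $j$ and all the handles of $T$, so that $a(T_1)=-1$. If $\nu(T_1)\geq1$, then \eqref{subadd} forces $\nu(T_1)=1$ and $\nu(T\setminus T_1)=-1$. The second case of Lemma~\ref{three} then gives $J\neq0$. Hence $\nu(T_1)\leq0$.
\end{proof}

\subsection{Translating the Abel--Jacobi section}

In this subsection and the next, $g\geq3$ and $\nu$ is admissible. A handle and its complement have even weight, so neither is deficient, and $\nu$ is moderate. By Lemma~\ref{higher}, a deficient subcurve $Y$ with $h_Y\geq1$ has $\deg_YL=-1$, and one with $h_Y\geq2$ can exist only if $\underline a=\be_i-\be_j$.

Let $G=\mathcal J^{\underline0}_{g,n}$ be the stack of line bundles $M$ of multidegree zero, with zero section $z$. It is smooth over $\Mb_{g,n}$, with connected fibers. Consider the projection
\[\rho\colon G\times_{\Mb_{g,n}}\Sb\to G\]
and the family of $\nu$-stable sheaves $\calF=F\otimes M$ over its source. Gysin pullback commutes with proper pushforward, so
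\begin{equation}\label{translate}
[DR(\nu)]=z^*\rho_*c_g(-\Rp\calF).
\end{equation}
Let $H\subset G$ be the closure of the locus where $C$ is smooth and $M=L^{-1}$. Our aim is to prove that
\begin{equation}\label{goal}
\rho_*c_g(-\Rp\calF)=[H].
\end{equation}

Let $W$ be the locus where $F\otimes M$ has a nonzero section. Over irreducible curves, $\rho$ is an isomorphism and identifies $W$ with $H$. The localized class has multiplicity one along $H$, by the description of $w(\nu_0)$.

Call a point of $W$ over a reducible curve an \emph{excess point} if, for every nonzero section with connected support $X$, the complement $X^c$ is nonempty and has genus at least $2$.

\begin{lm}\label{count}
The points of $W$ over reducible curves that are not excess points map into a closed subset of $G$ of codimension greater than $g$.
\end{lm}
\begin{proof}
Fix the dual graph of $C$ and the connected support $X$ of a section. By Lemma~\ref{sections} we have $(F\otimes M)^X\cong\calO_X$. By Lemma~\ref{limits}, for a given $C$ this leaves finitely many possibilities for the pullback of $M$ to the normalization of $X$. So the image in $G$ has codimension at least
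\[
\#\mathrm{Sing}(C)+\sum_{v\in X}g_v,
\]
where the $g_v$ are the geometric genera.

If $X=C$, this number is $g+\#X-1>g$. Otherwise put $Y=X^c$. Since $g=h_X+h_Y+t_Y-1$, the number equals
\[
g+(\#X-1)+\#\mathrm{Sing}(Y)+1-h_Y.
\]
For $h_Y\leq1$ it exceeds $g$, unless $h_Y=1$ and both $X$ and $Y$ are irreducible. In that case $\deg_YL=-1=\nu(Y)$, so $L$ is $\nu$-stable on $C$ and $F=L|_C$. This contradicts $\deg F_Y=-t_Y\leq-2$.
\end{proof}

Let $G'\subset G$ be obtained by removing this closed subset and the points of $H$ over reducible curves. By excision it suffices to prove \eqref{goal} over $G'$. In particular, \eqref{goal} holds if no type with $h\geq2$ is deficient.

\subsection{The excess points}

We now assume in addition that $k=0$ and $\underline a=\be_1-\be_2$. A \emph{light bridge} is a biconnected subcurve of type $(0,2,S)$ with $1,2\notin S$. Two sets are \emph{comparable} if one contains the other.

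\begin{lm}\label{levels}
Let $(C,F)\in\Sb$, and let $Y$ be a deficient subcurve with $h_Y\geq2$ and $\deg F_Y=-t_Y$. In the notation of Lemma~\ref{limits}, let $Z_0$ be the subcurve of $C$ where $\alpha$ is minimal. Then $U_0=Y\setminus Z_0$ is a light bridge with $\deg F_{U_0}=-2$, and $F$ is locally free at every point of $Y$ that does not lie on $U_0$.
\end{lm}
\begin{proof}
Call $Q\subseteq I$ \emph{bad} if $\nu(Q)<a(Q)$. Let $T\subset I$ be deficient with at least two handles, so that $2\in T$ and $1\notin T$. If a bad $Q$ is comparable with $T$, then $a(Q)\leq0$. So $\nu(Q)=-1$ and $a(Q)=0$, and by admissibility $Q$ is a subset of $T\setminus\{2\}$ without handles.

No bad $Q$ is comparable with $T^c$. Indeed, if $Q\subseteq T^c$, then $Q\cup T$ is bad by \eqref{subadd}, which we have just excluded. If $Q\supseteq T^c$, then $Q\cap T$ is bad by \eqref{subadd}. So $Q^c\subseteq T$ contains $2$ and all the handles of $T$. Then $a(Q)=1$ and $\nu(Q^c)=1-\nu(Q)\geq1$, contrary to (c).

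Put $X=Y^c$. Let $Z$ be biconnected and comparable with $X$ or $Y$, and suppose that $\delta(Z)\leq0$. By \eqref{stab} we have $\nu(Z)<\deg_ZL$. So $t_Z\geq2$, and $Z^+$ is bad by Lemma~\ref{higher}. It is comparable with $Y^+$ or with $(Y^-)^c$, and both $Y^\pm$ are deficient with at least two handles. By the previous two paragraphs, $Z$ is a light bridge contained in $Y$. Moreover $\delta(Z)=0$, because $\nu(Z)\geq-1$.

Now let $Z$ be any nonempty subcurve of $X$ or of $Y$. Let $Z'$ run over the connected components of $Z$, and let $Z''$ run over the connected components of each $(Z')^c$. The $Z''$ are biconnected and comparable with $X$ or $Y$, and the sets $\partial Z''$ partition $\partial Z^c$. So $\delta(Z^c)=\sum\delta(Z'')$ and $\delta(Z)=\sum\delta((Z'')^c)$. We deduce:
\begin{itemize}
\item $\delta(Z^c)\geq1$, because some $Z''$ contains $X$ or $Y$;
\item $\delta(Z)\geq0$, with equality only if every $Z'$ is a deficient light bridge. By Lemma~\ref{higher}, $Z$ is then a single light bridge.
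\end{itemize}

We have $\delta(Y)=1<t_Y$, so $s_e\geq1$ for some $e\in\partial Y$, and $U_0\neq\emptyset$. Every edge of $\partial Z_0^c$ has $s_e\geq1$, so $\delta(Z_0^c)\leq0$. Hence $Z_0\not\subseteq Y$, and $X_0=X\cap Z_0$ is nonempty. Counting edges in \eqref{delta} gives
\[
\delta(U_0)+\delta(X_0^c)=\delta(Y)+\delta(Z_0^c)-\sum_e(2-s_e-s_{\bar e}),
\]
where $e$ runs over the edges from $Y\setminus U_0$ to $X\setminus X_0$. The left side is at least $1$, and each term of the sum is positive. So $\delta(U_0)=0$ and the sum is empty. Thus $U_0$ is a light bridge with $\deg F_{U_0}=-2$. At a node on $Y$ that is not on $U_0$, both branches lie in $Z_0$, so $F$ is locally free there.
\end{proof}

Let $\kappa\colon C\to C'$ forget all markings except $p_1$ and $p_2$, and stabilize. It contracts every light bridge.

\begin{lm}\label{contract}
If $F$ is $\nu$-stable, then $\kappa_*F$ is torsion-free and $R^1\kappa_*F$ has length at most $1$. The length is $1$ if and only if $\deg F_U=-2$ for some light bridge $U$. For any such $U$ we have $H^0(F_U)=0$ and $R^1\kappa_*F\cong H^1(F_U)$.
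\end{lm}
\begin{proof}
Torsion in $\kappa_*F$ would give a section of $F$ whose connected support $X$ is contracted. By Lemma~\ref{sections}, $X^c$ is deficient, so $X$ is a light bridge. But then $X^c$ has positive genus and $\deg_{X^c}L=0$, contrary to admissibility.

For $A$ sufficiently ample on $C'$, the length of $R^1\kappa_*F$ is $h^1(F\otimes\kappa^*A)$. By Serre duality, this is the dimension of the space of maps $F\to\omega_C$ supported on contracted components. Let $Z$ be the union of their supports. Then $F_Z$ embeds in a sum of copies of $\omega_Z$. So $h^0(F_Z)=0$, and the length is $h^1(F_Z)=-\chi(F_Z)$.

The sheaf $F$ is trivial on any contracted subcurve that contains only separating nodes of $C$. So each connected component of $Z$, together with the rational tails attached to it, is a light bridge $U$. It contributes $-\chi(F_U)\leq-\nu(U)\leq1$ to the length. By Lemma~\ref{higher}, at most one contribution is positive. The remaining claims follow, because $R^1\kappa_*F$ surjects onto $H^1(F_U)$ for every light bridge $U$.
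\end{proof}

\begin{lm}\label{excess}
Equation~\eqref{goal} holds for $\underline a=\be_1-\be_2$.
\end{lm}
\begin{proof}
Choose a variety $G_1$ that is finite and surjective over $G'$ \cite{vistoli}. Choose an alteration $B\to\rho^{-1}(G')$ by a smooth variety that maps to $G_1$ over $G'$. We work over $B$, and divide pushforwards by the degree of the alteration.

The formation of $R^1\kappa_*\calF$ commutes with base change. By Lemma~\ref{contract}, its pushforward to $B$ is a line bundle $\calN$ on a closed subscheme $\iota\colon E\to B$. After blowing up $B$, we may assume that $E$ is a Cartier divisor. Then $R^1\kappa_*\calF$ has Tor-dimension at most $1$ over $B$. Restricting the triangle
\[\kappa_*\calF\to\mathbb R\kappa_*\calF\to R^1\kappa_*\calF[-1]\]
to fibers shows that $\calF'=\kappa_*\calF$ is flat over $B$ and that $\calF'_b\subseteq\kappa_*\calF_b$ for all $b\in B$. In particular its fibers are torsion-free.

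In $K$-theory, $-\Rp\calF=-\Rp\calF'+\iota_*\calN$. We have $c(\iota_*\calN)=1+\iota_*\bigl(c(\calN(-E))^{-1}\bigr)$ and $\iota^*\iota_*\calN=\calN-\calN(-E)$. Therefore
\begin{equation}\label{modification}
c_g(-\Rp\calF)=c_g(-\Rp\calF')+\iota_*c_{g-1}\bigl(-\Rp\calF|_E-\calN\bigr).
\end{equation}

\emph{The first term pushes forward to $[H]$.} Over irreducible curves $\calF'=\calF$. So it suffices to show that $\calF'_b$ has no nonzero section at an excess point $b$. Such a section would be a section of $\calF_b$. Every connected component of its support $X$ contains $p_1$, so $X$ is connected, and Lemma~\ref{levels} applies to $Y=X^c$.

Let $X'$ and $Y'$ be the images of $X$ and $Y$ in $C'$; they meet in $t_Y$ nodes. Along a one-parameter smoothing through $b$, the sheaf $\calF'$ is reflexive and agrees with $\calF$ away from the contracted curves. Both $L$ and $M$ descend along $\kappa$. So \eqref{delta} holds for $\calF'_b$, with the same $\alpha_v$ on the remaining components.

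Since $U_0$ is contracted, $\alpha$ is minimal on $Y'$. Hence $\deg(\calF'_b)_{Y'}\geq\deg_{Y'}L=-1$, and $\deg(\calF'_b)^{X'}\leq1-t_Y<0$. So no section of $\calF'_b$ has support $X'$, a contradiction.

\emph{The second term pushes forward to $0$.} Let $D$ be a reduced irreducible component of $E$; we may replace it by any alteration. Its general curve has a light bridge $U$ with $\deg F_U=-2$. So we may assume that the curve over $D$ splits as $U\cup U^c$, with both nodes defined over $D$.

By properness of the Quot scheme, we may also assume that the generic quotient $\calF\to\calF_U$ extends to a flat quotient. Each of its fibers has Euler characteristic $-1$. Each is torsion-free, because $\chi((\calF_b)_U)\geq-1$ by stability. Let $\calK$ be the kernel, a family of degree $0$ sheaves on the curves $U^c$ of genus $g-1$. By Lemma~\ref{contract},
\[
-\Rp\calF|_D-\calN=-\Rp\calK\qquad\text{and}\qquad\mathbb R\kappa_*\calK_b=\kappa_*\calF_b .
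\]
The class $c_{g-1}(-\Rp\calK)\cap[D]$ is localized on the preimage of $W$ in $D$, which consists of excess points.

Let $\kappa'\colon U^c\to C''$ contract the rational tails that carry at most one of the following four points: $p_1$, $p_2$ and the two nodes of $\partial U$. This is a reduction morphism in the sense of \cite{hassett}, so it exists in families. The restriction of $\kappa$ to $U^c$ factors through $C''$, and the fiber of $C''\to C'$ over the node $\kappa(U)$ consists of two smooth points.

We claim that $\mathbb R\kappa'_*\calK_b$ is a line bundle at every excess point $b$. At the two smooth points this holds because $\mathbb R\kappa_*\calK_b$ is a torsion-free sheaf. By Lemmas~\ref{sections} and~\ref{levels}, $\calF_b$ is locally free away from $U_0$, and $\kappa(U_0)=\kappa(U)$ by Lemma~\ref{contract}. So elsewhere $\calK_b$ is a line bundle that is trivial on the contracted tails. This proves the claim.

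Thus the excess points lie in an open set $D^\circ\subseteq D$ over which $\mathbb R\kappa'_*\calK$ is a line bundle. The family $C''$ is pulled back from a scheme $D_1$ that is finite over $G_1$, namely the base change of a clutching morphism. Let $V$ be the closure of the image of $D^\circ$ in a quasi-compact open part of the algebraic space $\mathrm{Pic}_{C''/D_1}$.

Suppose that the general curve over $D$ has $u$ nodes. Then the image of $D$ in $D_1$ has dimension at most $\dim G-u$. Over a fixed point of $D_1$ only the gluing parameters of the line bundle can vary, by Lemma~\ref{limits}, and there are at most $u-2$ of them. Hence $\dim V\leq\dim G-2$.

By \cite{rg}, the morphism $D^\circ\to V$ becomes flat after blowing up $V$ and taking the strict transform. The localized class is then the flat pullback of a cycle of dimension $\dim V-(g-1)<\dim G-g$. The map to $G'$ factors through $V$, so the pushforward of the localized class, which has dimension $\dim G-g$, vanishes.
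\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (i) implies (ii). By Lemmas~\ref{tails} and~\ref{normalize}, for the other implications we may assume that $\nu$ vanishes on all types with $t=1$. Then $\Jb_{g,n}(\nu)$ and $\Jb_{g,n}(\nu_0)$ agree over treelike curves, so $[DR(\nu)]-[DR^\lozenge]$ is supported in codimension at least $2$. This settles $g=1$.

If $g=2$, the difference is a linear combination of the classes of the closed strata $\Delta_S$ of curves with a subcurve of type $(0,2,S)$. The test surface $\Mb_{1,2}$ with $T_1=S$ meets only $\Delta_S$. It does so transversally, at one point with two automorphisms. By Lemmas~\ref{test} and~\ref{two},
\[
[DR(\nu)]-[DR^\lozenge]=\sum_{S\neq\emptyset}\frac{(m_S^3-m_S)(4a_S-3m_S+2)}{24}\,[\Delta_S],
\]
where $m_S=\nu(0,2,S)$. The same test surfaces show that the $[\Delta_S]$ are numerically independent. This settles $g=2$.

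Let $g\geq3$. By Lemmas~\ref{test} and~\ref{necessary}, (ii) implies (iii). If (iii) holds, then Lemmas~\ref{count} and~\ref{excess} give \eqref{goal}, and so $[DR(\nu)]=z^*[H]$ by \eqref{translate}. The same applies to $\nu_0$. Hence $[DR(\nu)]=[DR(\nu_0)]=[DR^\lozenge]$.
\end{proof}

\section{Consequences}\label{consequences}

For the zero vector, $[DR^\lozenge]=(-1)^g\lambda_g$. This single case decides whether a Jacobian computes all double ramification cycles.

\begin{co}\label{allvectors}
The following are equivalent:
\begin{enumerate}
\item[(i)] $[DR(\nu)]=[DR^\lozenge]$ for every vector $(k;\underline a)$;
\item[(ii)] $[DR(\nu)]=(-1)^g\lambda_g$ for the zero vector;
\item[(iii)] every deficient type with $t\leq\min(g,2)$ has $h=0$ and $\nu=-1$.
\end{enumerate}
\end{co}
\begin{proof}
Condition (iii) is admissibility for the zero vector, and it implies admissibility for every vector.
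\end{proof}

\begin{rmk}
Let $x_1,\dots,x_n,y$ be general real numbers with $\sum x_i+(g-1)y=0$. By \cite{kp2} there is a nondegenerate $\phi$ that vanishes on the types with $t=1$ and has $\nu(h,2,S)=\lceil hy+\sum_{i\in S}x_i\rceil$. None of the following parameters is a small perturbation of $\underline0$.
\begin{enumerate}
\item Let $g\geq2$, let $x_1$ be slightly less than $-1$, and let the other $x_i$ be very small. Then $[DR(\phi)]=[DR^\lozenge]$ for all vectors.
\item Let $g\geq3$ and $n=2$. For small $\epsilon>0$, let $(g-2)y$ be very close to $1-2\epsilon$ and $x_2$ very close to $3\epsilon$. The deficient subsets of $I$ are $\{1\}$, $\{1,2\}$ and the sets $\{1,\tau\}$. Equality holds if and only if $a_1=2k-1$.
\item Let $g=2$, $n=1$ and $\lceil x_1\rceil=4j+2$ for some $j\in\mathbb Z$. Equality holds if and only if $2k=3j+1$.
\end{enumerate}
\end{rmk}

One can also compare the classes before pushing them forward. Let $[\log DR(\nu)]$ be the pullback of $w(\nu)$ to a smooth modification of $\Mb_{g,n}$ that dominates $\Sb(\nu)$. As in \cite{hps}, two such classes are identified if they agree on some common modification. The class $[\log DR(\nu_0)]$ is the logarithmic double ramification cycle $[\log DR]$, see \cite{hmpps,molcho}.

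\begin{tm}\label{log}
We have $[\log DR(\nu)]=[\log DR]$ if and only if Condition~(1) of Definition~\ref{adm} holds, together with one of the following:
\begin{enumerate}
\item[(i)] no type with $t=2$ is deficient;
\item[(ii)] $\underline a=\be_i-\be_j$, and every deficient type $(h,2,S)$ has $\nu=-1$, $i\notin S$ and $j\in S$.
\end{enumerate}
\end{tm}
\begin{proof}
By Lemmas~\ref{tails} and~\ref{normalize}, we may assume that $\nu$ vanishes on all types with $t=1$. Write $F$ and $F_0$ for the limits of $L$ with respect to $\nu$ and $\nu_0$.

Suppose that (i) or (ii) holds. Then $\nu$ is moderate. We claim that $F$ has a nonzero section only if it is trivial. In case (i) this follows from Lemmas~\ref{higher} and~\ref{sections}. In case (ii) we repeat the proof of Lemma~\ref{levels} for a deficient $Y$ of any genus. Now no bad set is comparable with a deficient $T$, and so by \eqref{subadd} none is comparable with $T^c$. This gives $\delta(U_0)\geq1$, a contradiction. So $\deg F_Y\neq-t_Y$, and Lemma~\ref{sections} proves the claim.

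Where $F$ is trivial it is $\nu_0$-stable. Conversely, where $F_0$ is trivial it is $\nu$-stable. This is clear in case (i). In case (ii), the function $\delta$ of $F_0$ is $t_Z-\deg_ZL$. It is positive on biconnected subcurves, hence on all nonempty proper subcurves. So $\alpha$ is constant, $L|_C$ is trivial, and $C$ has no deficient subcurve. The two families thus agree near every point where either has a section, and their localized classes coincide.

Now suppose that $[\log DR(\nu)]=[\log DR]$. Restrict $F$ and $F_0$ to the core. Choose a smooth modification $B\to\Mb_{1,I}$, an isomorphism over treelike curves, on which both families are defined. Pull the equality back to an alteration of $B\times\Mb_{1,1}^{\,g-1}$ and push it forward to $B$. This gives $c_1(-\Rp F)=c_1(-\Rp F_0)$.

On $B\times_{\Mb_{1,I}}\mathcal J^{\underline0}_{1,I}$, the determinants of $\Rp(F\otimes M)$ and $\Rp(F_0\otimes M)$ cut out two divisors that agree over treelike curves. Their difference is therefore the pullback of an exceptional divisor on $B$. Restriction to the zero section shows that this divisor is numerically trivial, so it is zero by the negativity lemma. Hence, at every point of $B$, the sheaf $F\otimes M$ has no sections for general $M$. By Riemann--Roch for $F^{Y^c}$, we get $\deg F_Y\geq-1$ for every biconnected subcurve $Y$ of the core with $t_Y=2$.

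Let $T\subset I$ be deficient. Take as core a cycle of two or three rational curves with a subcurve $Y$ of type $T$, and write $\partial Y=\{e,e'\}$. Every limit has $\deg F_Y\geq-1$ and $\deg F_{Y^c}\geq-\nu(T)\geq1$. So $\nu(T)=\deg F_Y=-1$, and $F$ is locally free at both nodes.

Choose a smoothing with $\ell_e\gg\ell_{e'}\gg1$, in which the third edge, if there is one, has length $1$. The differences of $\alpha$ add up to zero around the cycle, and the slopes in Lemma~\ref{limits} are bounded. The differences along $e$ and $e'$ are multiples of $\ell_e$ and $\ell_{e'}$, so they vanish. Hence $\alpha$ is constant and $L$ is stable on this core.

It follows that $a(T)=-1$ for every deficient $T$, and that $a(Q)\geq\nu(Q)-1$ for every $Q$ comparable with $T$. If such a $Q$ had $a(Q)\leq-2$, it would be deficient, which is impossible. Adding one element to $T$, or removing one, now shows that $a(x)\geq0$ for $x\notin T$ and $a(x)\leq0$ for $x\in T$. Since $a(T)=-1$ and handles have even weight, (ii) holds.
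\end{proof}

\begin{thebibliography}{99}

\bibitem{ap} A.~Abreu and N.~Pagani, \emph{Wall-crossing of universal Brill--Noether classes}, arXiv:2303.16836.

\bibitem{ktheory} K.~Amini, Y.-C.~Chou, L.~Herr, D.~Holmes, I.~Huq-Kuruvilla and Y.-P.~Lee, \emph{On the $K$-theoretic logarithmic double ramification class}, arXiv:2607.13376.

\bibitem{ac} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES \textbf{88} (1998).

\bibitem{bhpss} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt and R.~Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. \textbf{230} (2023).

\bibitem{ch} A.~Chiodo and D.~Holmes, \emph{The Hodge-Double-Ramification conjecture and Mumford's formula on the universal Picard stack}, arXiv:2407.09086.

\bibitem{dudin} B.~Dudin, \emph{Compactified universal Jacobian and the double ramification cycle}, arXiv:1505.02897.

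\bibitem{fava} M.~Fava, \emph{On a combinatorial classification of fine compactified universal Jacobians}, arXiv:2403.17871.

\bibitem{fpv} M.~Fava, N.~Pagani and F.~Viviani, \emph{A complete classification of modular compactifications of the universal Jacobian}, arXiv:2603.05455.

\bibitem{fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{hassett} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003).

\bibitem{holmes} D.~Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, J. Inst. Math. Jussieu \textbf{20} (2021).

\bibitem{hkp} D.~Holmes, J.~L.~Kass and N.~Pagani, \emph{Extending the double ramification cycle using Jacobians}, Eur. J. Math. \textbf{4} (2018), 1087--1099. Numbering as in arXiv:1712.07098.

\bibitem{hmpps} D.~Holmes, S.~Molcho, R.~Pandharipande, A.~Pixton and J.~Schmitt, \emph{Logarithmic double ramification cycles}, arXiv:2207.06778.

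\bibitem{hps} D.~Holmes, A.~Pixton and J.~Schmitt, \emph{Multiplicativity of the double ramification cycle}, arXiv:1711.10341.

\bibitem{jppz} F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES \textbf{125} (2017).

\bibitem{kp1} J.~L.~Kass and N.~Pagani, \emph{Extensions of the universal theta divisor}, Adv. Math. \textbf{321} (2017).

\bibitem{kp2} J.~L.~Kass and N.~Pagani, \emph{The stability space of compactified universal Jacobians}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem{kleiman} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem{molcho} S.~Molcho, \emph{Pullbacks of Brill--Noether classes under Abel--Jacobi sections}, arXiv:2212.14368.

\bibitem{prvz} N.~Pagani, A.~T.~Ricolfi and J.~van Zelm, \emph{Pullbacks of universal Brill--Noether classes via Abel--Jacobi morphisms}, arXiv:1809.10668.

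\bibitem{rg} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem{vistoli} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989).

\end{thebibliography}

\end{document}
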